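\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[hypertexnames=false]{hyperref}
\usepackage{cite}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{A Fixed-Point Proof of Modified Scattering for the\\ One-Dimensional Soft Coulomb Hartree Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang and You recently proved that small, exponentially localized solutions of the one-dimensional Hartree equation with the soft Coulomb interaction decay at the free rate, satisfy analytic phase-mixing bounds, and scatter after a phase correction of order $(\log t)^2$. We give a short, self-contained proof of their theorem.

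The modified profile is obtained on the whole interval $0<t<\infty$ from a single contraction. We work in a Banach algebra of analytic functions whose norm takes the supremum over time before integrating in frequency. In this algebra the time integrals gain a full derivative, so no local theory, energy estimate or bootstrap is needed. The logarithmic factor in the remainder also improves from $\log^{5+4\delta}t$ to $\log^4t$.
\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eqn:Hartree}
 i\partial_tu=-\frac12\partial_x^2u+\mu\big(w\ast|u|^2\big)u,
 \qquad u|_{t=0}=u_0,
\end{equation}
for a complex-valued function $u(t,x)$, $t\ge0$, $x\in\RR$, where $\mu\in\RR\setminus\{0\}$ and
\[
 w(x)=(1+x^2)^{-1/2}
\]
is the soft Coulomb potential. Since $w$ is bounded, solving \eqref{eqn:Hartree} in $L^2$ is easy. The difficulty is to describe the solution for large times, because $w$ decays only like $|x|^{-1}$. This was done by Yang and You \cite{YY}, and our aim is to give a simpler proof of their result.

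\subsection{Scattering and the long-range threshold}

For a Hartree equation on $\RR^d$ with kernel $|x|^{-\gamma}$, $0<\gamma<d$, a dispersing solution feels a potential of size $t^{-\gamma}$ along each ray $x=tv$. When $\gamma\le1$, this is not integrable in time and the phase of the free flow must be corrected. For $\gamma=1$ and $d\ge2$, the correction is of order $\log t$. Modified wave operators were constructed in \cite{GO}, and small-data modified scattering was proved in \cite{HN98}; see \cite{KP,PX} for later proofs. For $\gamma<1$ we refer to \cite{HKN,HN01,GV}, and to \cite{HX} for a recent treatment of $\gamma\le\frac12$ in three dimensions.

In one dimension, $|x|^{-1}$ is not locally integrable. As a result, the soft Coulomb interaction produces a potential of size $t^{-1}\log t$ along rays, and hence the $(\log t)^2$ correction discovered in \cite{YY}.

\subsection{Analytic framework and derivative loss}

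Removing the growing phase by a gauge transformation puts derivatives into the nonlinearity. For homogeneous kernels in one dimension, this loss was overcome in analytic or Gevrey spaces by Hayashi, Kaikina and Naumkin \cite{HKN}, Hayashi and Naumkin \cite{HN01}, and Ginibre and Velo \cite{GV}.

The argument of \cite{YY}, which is the only earlier proof of the theorem that we know, belongs to this line of work. It first propagates an exponential weight in $x+it\partial_x$ up to $t=1$. It then derives analytic energy estimates for the amplitude and the phase gradient, each of which loses half a derivative. These are combined into a differential inequality for a generator function in the sense of \cite{GNR}. The inequality is integrated along characteristics in the radius variable, and a continuity argument closes the estimates.

\subsection{Main result}

For $q\in H^2(\RR)$, let
\begin{equation}\label{def:F}
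 F[q](v)=2\log2\,q(v)+\int_{|z|\le1}\frac{q(v-z)-q(v)}{|z|}\,dz+\int_{|z|>1}\frac{q(v-z)}{|z|}\,dz .
\end{equation}

\begin{theorem}\label{thm:main}
Given $\sigma>0$ and $\mu\in\RR\setminus\{0\}$, there is $\epsilon_0=\epsilon_0(\sigma,\mu)>0$ with the following property. If
\[
 \varepsilon:=\|e^{\sigma|x|}u_0\|_{L^2}\le\epsilon_0,
\]
then \eqref{eqn:Hartree} has a unique solution $u\in C([0,\infty);L^2(\RR))$. For $t\ge1$ and all integers $m\ge0$,
\begin{align}
 \|u(t)\|_{L^p}&\lesssim\varepsilon\,t^{-1/2+1/p}, &&2\le p\le\infty,\label{est:decay}\\
 \big\|\partial_x^m|u(t)|^2\big\|_{L^p}&\lesssim\varepsilon^2\,m!\,(8/\sigma)^m\,t^{-m-1+1/p}, &&1\le p\le\infty.\label{est:mixing}
\end{align}
Furthermore, there is $u_\infty\in L^2(\RR)$, with $\widehat{u_\infty}\in H^N(\RR)$ for every $N$, such that the real functions
\[
 A_\infty=\frac{\mu}{2\pi}|\widehat{u_\infty}|^2,\qquad
 B_\infty=\frac{\mu}{2\pi}F\big[|\widehat{u_\infty}|^2\big],\qquad
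 \widetilde\Phi(t,\cdot)=(\log t)^2A_\infty+(\log t)B_\infty
\]
satisfy, for $t\ge1$ and $2\le p\le\infty$,
\begin{align}
 \Big\|u(t)-e^{it\partial_x^2/2-i\widetilde\Phi(t,-i\partial_x)}u_\infty\Big\|_{L^p}
 &\lesssim\varepsilon\,t^{-3/2+1/p}\log^4(1+t),\label{est:scattering}\\
 \Big\|u(t,x)-(2\pi it)^{-1/2}e^{ix^2/(2t)-i\widetilde\Phi(t,x/t)}\,\widehat{u_\infty}(x/t)\Big\|_{L^p_x}
 &\lesssim\varepsilon\,t^{-3/2+1/p}\log^4(1+t).\label{est:formula}
\end{align}
The implicit constants depend only on $\sigma$ and $\mu$.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.1]{YY}, the last two bounds carry the factor $\log^{5+4\delta}(1+t)$ for a fixed $\delta>0$, and $\epsilon_0$ may depend on $\delta$. Theorem~\ref{thm:main} therefore contains that result. The power $4$ in \eqref{est:formula} cannot be lowered; see Remark~\ref{rem:sharp}.
\end{remark}

\subsection{Idea of proof}

We use the pseudoconformal variables and the gauge of \cite{YY}, and we let the radius of analyticity $\lambda(t)$ decrease, as in \cite{HN01,GV,YY}. What changes is the norm. We measure a function $f(t,v)$ by a weighted $L^2$ norm of
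\[
 f^*(\eta)=\sup_{t>0}e^{\lambda(t)|\eta|}|\widehat f(t,\eta)|.
\]
Products are estimated by $(fg)^*\le f^*\ast g^*$. Since the supremum in time is taken one frequency at a time, the elementary inequality
\[
 \int_0^t|\lambda'(\tau)|\,e^{-\lambda(\tau)|\eta|}\,d\tau\le|\eta|^{-1}e^{-\lambda(t)|\eta|}
\]
says that integration in time gains one derivative. This pays both for the derivative in the phase gradient and for the derivative in the amplitude equation. The amplitude then solves a polynomial equation in a Banach algebra, with no loss.

We also start the gauge at $t=0$ instead of $t=1$. The phase gradient vanishes fast enough there to offset the singular coefficient $t^{-2}$ of the transformed equation, so the same contraction covers short times. Only crude power bounds on the kernel enter this step. The logarithms are identified afterwards, when all Sobolev norms of the amplitude are known to be bounded.

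Norms of this kind go back to the work of Duchon and Robert on vortex sheets \cite{DR}; see \cite{Amb} for a more recent use. Recovering a derivative from a shrinking exponential weight is a known Cauchy--Kovalevskaya device; see for instance Chemin, Gallagher and Paicu \cite{CGP}. The kernel expansion in Lemma~\ref{lem:potential} and the general plan of Sections~\ref{sec:decay} and~\ref{sec:scattering} are due to \cite{YY}. We include proofs of everything we use, and no result from the cited papers is assumed.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} derives the integral equation for the amplitude and sets up the function space. Section~\ref{sec:nonlinear} solves this equation and proves \eqref{est:decay} and \eqref{est:mixing}. Section~\ref{sec:scattering} proves \eqref{est:scattering} and \eqref{est:formula}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

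We write $\widehat f(\eta)=\int e^{-i\eta v}f(v)\,dv$, $\langle\eta\rangle=(1+\eta^2)^{1/2}$ and $\kappa=\mu/(2\pi)$. From now on a prime denotes a spatial derivative. Implicit constants depend only on $\sigma$, $\mu$ and, when it appears, an arbitrary integer Sobolev index $k\ge0$. We assume $\varepsilon\le1$.

For $t>0$, let $S(t)$ be the unitary Fourier multiplier with symbol $e^{i\eta^2/(2t)}$, and let
\[
 (T(t)f)(x)=(2\pi it)^{-1/2}e^{ix^2/(2t)}f(x/t).
\]
The formula for the free Schr\"odinger kernel and a change of variables give
\begin{equation}\label{eqn:factorization}
 e^{it\partial_x^2/2}f=T(t)S(t)\widehat f,\qquad
 \|T(t)f\|_{L^p}=(2\pi)^{-1/2}t^{-1/2+1/p}\|f\|_{L^p}.
\end{equation}

\subsection{Pseudoconformal transformation}

Put $W_t(v)=w(tv)$. The function $u=T(t)b$ solves the Hartree equation for $t>0$ exactly when
\begin{equation}\label{eqn:b}
 i\partial_tb+\frac1{2t^2}b''=\kappa\big(W_t\ast|b|^2\big)b .
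\end{equation}
We look for $b$ in the form $b=e^{-i\Phi}a$, where the real phase is determined by $a$ through
\begin{equation}\label{def:Phi}
 \Phi(t)=\kappa\int_0^tW_\tau\ast|a(\tau)|^2\,d\tau,\qquad
 \phi(t)=\Phi'(t)=\kappa\int_0^tW_\tau'\ast|a(\tau)|^2\,d\tau .
\end{equation}
Since $|b|=|a|$, equation \eqref{eqn:b} becomes
\begin{equation}\label{eqn:a}
 \partial_ta=\frac i{2t^2}(\partial_v-i\phi)^2a=\frac i{2t^2}a''+N[a],\qquad
 N[a]=\frac1{t^2}\Big(\phi a'+\frac12\phi'a-\frac i2\phi^2a\Big).
\end{equation}
The linear part is solved by $S(t)$. In view of \eqref{eqn:factorization}, we therefore seek a fixed point of
\begin{equation}\label{def:Gamma}
 \Gamma[a](t)=S(t)\widehat{u_0}+\int_0^tS(t)S(\tau)^{-1}N[a](\tau)\,d\tau .
\end{equation}

\subsection{Analytic function space}

For $t>0$, set
\[
 \theta(t)=\min\{t^{6/5},t^{2/5}\},\qquad
 \beta(t)=\min\{t^{-4/5},t^{-6/5}\},\qquad
 \lambda(t)=\frac\sigma4+\frac\sigma{40}\int_t^\infty\beta(\tau)\,d\tau .
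\]
The increasing function $\theta$ will bound the size of $\phi$, and $\beta$ governs the loss of radius. Since $\int_0^\infty\beta=10$, we have $\sigma/4\le\lambda\le\sigma/2$. Checking $t\le1$ and $t\ge1$ separately gives
\begin{equation}\label{est:weights}
 \frac{\theta}{t^2}\le\beta,\qquad \frac{\theta^2}{t^2}\le\beta,\qquad \theta\beta=\min\{t^{2/5},t^{-4/5}\}.
\end{equation}

For $s\in\{0,1\}$, let $X^s$ consist of those $f\in C((0,\infty);L^2(\RR))$ for which
\[
 \|f\|_{X^s}:=\|\langle\eta\rangle^sf^*\|_{L^2}<\infty,\qquad
 f^*(\eta):=\sup_{t\in\mathbb Q,\ t>0}e^{\lambda(t)|\eta|}|\widehat f(t,\eta)|.
\]
Rational times are used only to make $f^*$ measurable. By continuity in $L^2$, for every $t>0$ we have
\begin{equation}\label{est:majorant}
 |\widehat f(t,\eta)|\le e^{-\lambda(t)|\eta|}f^*(\eta)\quad\text{for a.e. }\eta.
\end{equation}
Hence $\sup_t\|f(t)\|_{H^k}\lesssim\|f\|_{X^0}$, and by interpolation $f$ is continuous with values in every $H^k$. The space $X^s$ is complete: an absolutely convergent series converges in $L^2$ uniformly in $t$, and its tails satisfy $(\sum f_n)^*\le\sum f_n^*$. Clearly $\|\overline f\|_{X^s}=\|f\|_{X^s}$ and $\|f'\|_{X^0}\le\|f\|_{X^1}$.

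\begin{lemma}\label{lem:space}
\textup{(i)} For $s\in\{0,1\}$,
\[
 \|fg\|_{X^s}\lesssim\|f\|_{X^1}\|g\|_{X^s},\qquad
 \|(fg)^*\|_{L^\infty}\le\|f\|_{X^0}\|g\|_{X^0}.
\]
\textup{(ii)} Let $f\in X^0$, let $g\in C((0,\infty);L^2)$, and let $\omega\ge0$ be measurable. If
\[
 |\widehat g(t,\eta)|\le\omega(\eta)\int_0^t\beta(\tau)|\widehat f(\tau,\eta)|\,d\tau
\]
for every $t>0$ and a.e.\ $\eta$, then $\|g\|_{X^1}\lesssim\|\omega f^*\|_{L^2}$.
\end{lemma}

\begin{proof}
The triangle inequality $|\eta|\le|\zeta|+|\eta-\zeta|$ gives $(fg)^*\le f^*\ast g^*$. Part (i) now follows from Young's inequality, the bound $\|f^*\|_{L^1}\lesssim\|f\|_{X^1}$ and, when $s=1$, the inequality $\langle\eta\rangle\le\langle\zeta\rangle+\langle\eta-\zeta\rangle$.

For (ii), note that $e^{-\lambda(\tau)|\eta|}$ increases with $\tau$, with derivative $\frac\sigma{40}\beta(\tau)|\eta|e^{-\lambda(\tau)|\eta|}$. Thus
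\[
 \int_0^t\beta(\tau)e^{-\lambda(\tau)|\eta|}\,d\tau\le\min\Big\{10,\frac{40}{\sigma|\eta|}\Big\}\,e^{-\lambda(t)|\eta|}.
\]
Together with \eqref{est:majorant}, this yields $\langle\eta\rangle g^*\lesssim\omega f^*$.
\end{proof}

\section{Nonlinear estimates}\label{sec:nonlinear}

\subsection{The phase gradient}

By \eqref{def:Phi}, we have $\phi=\theta\,H[a,a]$, where
\[
 H[f,g](t)=\frac\kappa{\theta(t)}\int_0^tW_\tau'\ast(f\overline g)(\tau)\,d\tau .
\]
For $f,g\in X^1$, this belongs to $C((0,\infty);L^2)$, because $\|W_\tau'\|_{L^1}=2$ for all $\tau>0$.

\begin{proposition}\label{prop:phase}
For $f,g\in X^1$, we have $\|H[f,g]\|_{X^1}\lesssim\|f\|_{X^1}\|g\|_{X^1}$.
\end{proposition}

\begin{proof}
Since $\int w'=0$ and $|w'(x)|\le\langle x\rangle^{-2}$,
\[
 |\widehat{w'}(\xi)|\le\int|e^{-i\xi x}-1|\,|w'(x)|\,dx\lesssim|\xi|^{4/5}\int|x|^{4/5}\langle x\rangle^{-2}\,dx\lesssim|\xi|^{4/5}.
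\]
Since $w''\in L^1$, we also have $|\widehat{w'}(\xi)|\lesssim|\xi|^{-1}$. Therefore $|\widehat{w'}(\xi)|\lesssim\min\{|\xi|^{-2/5},|\xi|^{4/5}\}$. The Fourier transform of $W_\tau'$ is $\widehat{w'}(\eta/\tau)$, so \eqref{est:weights} gives
\[
 |\widehat{W_\tau'}(\eta)|\lesssim\theta(\tau)\beta(\tau)\,\omega(\eta),\qquad
 \omega(\eta):=|\eta|^{-2/5}+|\eta|^{4/5}.
\]
As $\theta(\tau)\le\theta(t)$ for $\tau\le t$, Lemma~\ref{lem:space}(ii) applies. The function $\omega$ is square integrable on $|\eta|\le1$ and is at most $2\langle\eta\rangle$ elsewhere. Hence
\[
 \|H[f,g]\|_{X^1}\lesssim\|\omega\,(f\overline g)^*\|_{L^2}
 \lesssim\|(f\overline g)^*\|_{L^\infty}+\|f\overline g\|_{X^1},
\]
and we conclude by Lemma~\ref{lem:space}(i).
\end{proof}

\subsection{The contraction}

\begin{proposition}\label{prop:contraction}
If $\varepsilon$ is small enough in terms of $\sigma$ and $\mu$, then $\Gamma$ has a fixed point $a\in X^1$ with $\|a\|_{X^1}\lesssim\varepsilon$. The function $u=T(t)e^{-i\Phi}a$ is the unique solution of \eqref{eqn:Hartree} in $C([0,\infty);L^2)$.
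\end{proposition}

\begin{proof}
The Fourier transform of $S(t)\widehat{u_0}$ has modulus $2\pi|u_0(-\eta)|$, and $\lambda\le\sigma/2$. Thus $\|S\widehat{u_0}\|_{X^1}\le C_0\varepsilon$ with $C_0=C_0(\sigma)$. For $a\in X^1$ and $h=H[a,a]$,
\[
 \beta^{-1}N[a]=\frac{\theta}{t^2\beta}\Big(ha'+\frac12h'a\Big)-\frac i2\,\frac{\theta^2}{t^2\beta}\,h^2a .
\]
Both time-dependent coefficients are at most $1$ by \eqref{est:weights}. We apply Lemma~\ref{lem:space}(ii) with $\omega=1$, then Lemma~\ref{lem:space}(i) and Proposition~\ref{prop:phase}:
\[
 \|\Gamma[a]-S\widehat{u_0}\|_{X^1}\lesssim\|\beta^{-1}N[a]\|_{X^0}
 \lesssim\big(\|h\|_{X^1}+\|h\|_{X^1}^2\big)\|a\|_{X^1}
 \lesssim\|a\|_{X^1}^3+\|a\|_{X^1}^5 .
\]
The same bounds hold with a different function in each slot. So $\Gamma[a]-S\widehat{u_0}$ is the sum of a bounded trilinear and a bounded quintilinear map on $X^1$ (over $\RR$), evaluated on the diagonal. For small $\varepsilon$, it follows that $\Gamma$ maps the closed ball of radius $2C_0\varepsilon$ into itself with Lipschitz constant $O(\varepsilon^2)$. This gives the fixed point.

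We now return to $u$. The function $N[a]$ is continuous with values in every $H^k$, so $a\in C^1((0,\infty);H^k)$ and $a$ solves \eqref{eqn:a}. Since $0<W_\tau\le1$ and $\||a|^2\|_{W^{k,1}}\lesssim\varepsilon^2$, we have
\begin{equation}\label{est:Phi-short}
 \|\Phi(t)\|_{W^{k,\infty}}\lesssim\varepsilon^2t .
\end{equation}
Thus $b=e^{-i\Phi}a$ is a classical solution of \eqref{eqn:b}, and $u\in C((0,\infty);L^2)$ solves the Hartree equation for $t>0$. As $t\to0$, we have $S(t)^{-1}a(t)\to\widehat{u_0}$ in $L^2$ by \eqref{def:Gamma} and the integrability of $\beta$. Also $\|b(t)-a(t)\|_{L^2}\to0$ by \eqref{est:Phi-short}. By \eqref{eqn:factorization}, the Fourier transform of $e^{-it\partial_x^2/2}u(t)$ is $S(t)^{-1}b(t)$, so $u(t)\to u_0$ in $L^2$.

Finally, the map $u\mapsto(w\ast|u|^2)u$ is Lipschitz on bounded subsets of $L^2$, because $w\in L^\infty$. Uniqueness follows from Duhamel's formula and Gronwall's inequality.
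\end{proof}

\subsection{Dispersive decay bounds}\label{sec:decay}

From \eqref{est:majorant}, $\lambda\ge\sigma/4$ and $|\eta|^je^{-\sigma|\eta|/4}\le j!\,(4/\sigma)^j$, we get
\begin{equation}\label{est:a}
 \|\partial_v^ja(t)\|_{H^1}\lesssim\varepsilon\,j!\,(4/\sigma)^j
\end{equation}
uniformly in $t>0$ and $j\ge0$. The case $j=0$ and \eqref{eqn:factorization} prove \eqref{est:decay}, since $H^1\subset L^p$ for $2\le p\le\infty$.

Let $\rho=|a|^2$. For $1\le p\le\infty$ we have $\|fg\|_{L^p}\lesssim\|f\|_{H^1}\|g\|_{H^1}$, so the Leibniz rule gives
\[
 \|\partial_v^m\rho(t)\|_{L^p}\lesssim\varepsilon^2(4/\sigma)^m\sum_{j=0}^m\binom mj\,j!\,(m-j)!
 \le\varepsilon^2\,m!\,(8/\sigma)^m .
\]
This is \eqref{est:mixing}, because $|u(t,x)|^2=(2\pi t)^{-1}\rho(t,x/t)$.

\section{Modified scattering}\label{sec:scattering}

Throughout this section $t\ge1$ and $\ell=\log(1+t)$. By \eqref{est:a}, we have $\|a(t)\|_{H^k}\lesssim\varepsilon$ and $\|\rho(t)\|_{H^k}\lesssim\varepsilon^2$ for every $k$. We begin with the expansion of the rescaled kernel.

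\begin{lemma}\label{lem:potential}
For $q\in H^{k+2}(\RR)$, let $R_t[q]=tW_t\ast q-2(\log t)q-F[q]$. Then
\[
 \|F[q]\|_{W^{k,\infty}}+t\,\|R_t[q]\|_{W^{k,\infty}}\lesssim\|q\|_{H^{k+2}}.
\]
In particular, $\|W_t\ast q\|_{W^{k,\infty}}\lesssim t^{-1}\ell\,\|q\|_{H^{k+2}}$.
\end{lemma}

\begin{proof}
The operators commute with translations, so it suffices to treat $k=0$. The two integrals in \eqref{def:F} are bounded by $2\|q'\|_{L^\infty}$ and $\sqrt2\,\|q\|_{L^2}$, which proves the estimate for $F$.

Set $r(v,z)=q(v-z)-q(v)\mathbf 1_{|z|\le1}$, so that $|r(v,z)|\le|z|\,\|q\|_{W^{1,\infty}}$. The kernel $tW_t(z)=(z^2+t^{-2})^{-1/2}$ has integral $2\operatorname{arsinh}t$ over $[-1,1]$. Hence
\[
 R_t[q](v)=2\big(\operatorname{arsinh}t-\log(2t)\big)q(v)
 -\int_\RR\Big(1-\frac{|z|}{\sqrt{z^2+t^{-2}}}\Big)\frac{r(v,z)}{|z|}\,dz .
\]
The first coefficient is $O(t^{-2})$. The bracket under the integral is nonnegative and has integral $2/t$.
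\end{proof}

\paragraph{The amplitude.}
By \eqref{est:Phi-short} at $t=1$ and Lemma~\ref{lem:potential}, we have $\|\Phi(t)\|_{W^{k,\infty}}\lesssim\varepsilon^2\ell^2$ for every $k$. Equation \eqref{eqn:a} and its consequence
\[
 \partial_t\rho=t^{-2}\,\partial_v\big(\phi\rho-\operatorname{Im}(\overline a\,a')\big)
\]
then give $\|\partial_ta\|_{H^k}\lesssim\varepsilon t^{-2}\ell^4$ and $\|\partial_t\rho\|_{H^k}\lesssim\varepsilon^2t^{-2}\ell^2$. So $a(t)$ has a limit $a_\infty$ in every $H^k$, with $\|a_\infty\|_{H^k}\lesssim\varepsilon$. Writing $\rho_\infty=|a_\infty|^2$ and integrating from $t$ to $\infty$, we obtain
\begin{equation}\label{est:amplitude}
 \|a(t)-a_\infty\|_{H^k}\lesssim\varepsilon\,t^{-1}\ell^4,\qquad
 \|\rho(t)-\rho_\infty\|_{H^k}\lesssim\varepsilon^2t^{-1}\ell^2 .
\end{equation}

\paragraph{The phase.}
Let $\widetilde\Phi=\kappa(\log t)^2\rho_\infty+\kappa(\log t)F[\rho_\infty]$. Then
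\[
 \partial_t(\Phi-\widetilde\Phi)=\kappa\,W_t\ast(\rho-\rho_\infty)+\kappa\,t^{-1}R_t[\rho_\infty].
\]
By Lemma~\ref{lem:potential} and \eqref{est:amplitude}, the right-hand side is $O(\varepsilon^2t^{-2}\ell^3)$ in $W^{k,\infty}$. Since $\widetilde\Phi(1)=0$ and $\|\Phi(1)\|_{W^{k,\infty}}\lesssim\varepsilon^2$, there is a real function $\Psi_\infty$ such that
\begin{equation}\label{est:phase}
 \|\Psi_\infty\|_{W^{k,\infty}}\lesssim\varepsilon^2,\qquad
 \|\Phi(t)-\widetilde\Phi(t)-\Psi_\infty\|_{W^{k,\infty}}\lesssim\varepsilon^2t^{-1}\ell^3 .
\end{equation}
Define $u_\infty$ by $\widehat{u_\infty}=e^{-i\Psi_\infty}a_\infty$. Then $\|\widehat{u_\infty}\|_{H^k}\lesssim\varepsilon$ for every $k$. Moreover $|\widehat{u_\infty}|^2=\rho_\infty$, so $\widetilde\Phi$ is the function appearing in Theorem~\ref{thm:main}.

\paragraph{Proof of \eqref{est:formula}.}
Let $g(t)=e^{-i\widetilde\Phi(t)}\widehat{u_\infty}$ and $2\le p\le\infty$. We have
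\begin{equation}\label{eqn:difference}
 b-g=e^{-i\Phi}(a-a_\infty)+\big(e^{-i\Phi}-e^{-i(\widetilde\Phi+\Psi_\infty)}\big)a_\infty .
\end{equation}
The phases are real, so \eqref{est:amplitude} and \eqref{est:phase} give $\|b-g\|_{L^p}\lesssim\varepsilon t^{-1}\ell^4$. Applying $T(t)$ and using \eqref{eqn:factorization} proves \eqref{est:formula}.

\paragraph{Proof of \eqref{est:scattering}.}
By \eqref{eqn:factorization}, the approximate solution in \eqref{est:scattering} is $T(t)S(t)g$. It therefore remains to show that $\|S(t)g-g\|_{L^p}\lesssim\varepsilon t^{-1}\ell^4$. Each derivative falling on $e^{-i\widetilde\Phi}$ costs at most a factor $\ell^2$, so
\[
 \|g''\|_{L^p}\lesssim\varepsilon\ell^4,\qquad \|g\|_{H^5}\lesssim\varepsilon\ell^{10}.
\]
Using $|e^{iy}-1-iy|\le y^2/2$ with $y=\eta^2/(2t)$, and $H^1\subset L^p$, we conclude that
\[
 \|S(t)g-g\|_{L^p}\lesssim t^{-1}\|g''\|_{L^p}+t^{-2}\|g\|_{H^5}\lesssim\varepsilon\,t^{-1}\ell^4 .
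\]
Theorem~\ref{thm:main} is proved. \qed

\begin{remark}\label{rem:sharp}
The rate in \eqref{est:formula} is attained whenever $u_0\ne0$. Indeed, \eqref{est:phase} gives $\phi=(\log t)^2A_\infty'+O(\ell)$ in every $W^{k,\infty}$. By \eqref{eqn:a} and \eqref{est:amplitude},
\[
 \partial_ta=-\frac{i(\log t)^4}{2t^2}(A_\infty')^2a_\infty+O_{H^1}(t^{-2}\ell^3).
\]
Integrating from $t$ to $\infty$ and using \eqref{eqn:difference} and \eqref{est:phase}, we find
\[
 \|b-g\|_{L^p}=\frac{(\log t)^4}{2t}\big\|(A_\infty')^2a_\infty\big\|_{L^p}+O(t^{-1}\ell^3).
\]
By conservation of mass, $\rho_\infty$ is a nonzero integrable function, hence not constant. Being smooth and nonnegative, it is positive wherever $\rho_\infty'\neq0$. Thus the leading coefficient does not vanish.
\end{remark}

\end{document}
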